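\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\inc}{\operatorname{in}}

\begin{document}

\title{Triangulated categories without cocompletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that infinite coproducts cannot always be adjoined to a triangulated
category. Our first example is countable and idempotent complete, and it is not
a full triangulated subcategory of any triangulated category with countable
coproducts. In particular it is not the category of compact objects of a
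compactly generated one. There are such examples over every field, and also a
rigid tensor triangulated one. A further example has no non-trivial exact
functor at all to the compact objects of a triangulated category with coproducts.
\end{abstract}
\maketitle

\subsection*{Introduction}

A small triangulated category is often studied through a large one which
contains it. Finite spectra lie inside all spectra, and perfect complexes inside
the unbounded derived category. The large category has coproducts, and with them
come homotopy colimits, Brown representability and Bousfield
localization~\cite{Nee,Str}. By a \emph{cocompletion} of a triangulated
category $\C{C}$ we mean a compactly generated triangulated category $\C{T}$
with an exact equivalence from $\C{C}$ to the subcategory $\C{T}^c$ of compact
objects. For this $\C{C}$ must be essentially small and idempotent complete.
Are these two conditions sufficient?

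They are when $\C{C}$ is \emph{topological}, that is, a full triangulated
subcategory of the homotopy category of a stable model category: one forms
ind-objects in an underlying $\infty$-category~\cite[1.1.3.6]{Lur}. Margolis'
conjecture on the stable homotopy category \cite{Mar,CS,SS} is about the
uniqueness of a cocompletion, and our question is its counterpart for existence.
We know of no printed source which poses it in this generality, but it lies
behind the separate development of small and large versions of support theory,
compare~\cite{BIK} and~\cite{BF}. Several other enlargements are possible
without a model. Idempotents can always be split~\cite{BS}, and Neeman obtains
triangulated categories from Cauchy sequences~\cite{Nee2}, following Krause and
Keller~\cite{Kra}.

In this note we answer the question in the negative. To our knowledge, it was
not known before that a triangulated category can fail to embed into one with
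coproducts.

We write $\C{P}(R)$ for the category of finitely generated projective right
modules over a ring $R$. Muro, Schwede and Strickland~\cite{MSS} found a
triangulation of $\C{P}(\Z/4)$, with identity translation functor, in which
$$ X\st{2}\To X\st{2}\To X\st{2}\To X $$
is exact for every $X$, and they proved that it is not topological. That
category still has a cocompletion, namely the category of all free
$\Z/4$-modules~\cite{HL}. We let $R$ be the ring of eventually constant
sequences in $\Z/4$. The same recipe makes $\C{P}(R)$ a triangulated category,
see Proposition~\ref{union}.

\begin{thm}\label{main}
There is no fully faithful exact functor from $\C{P}(R)$ to a triangulated
category with countable coproducts, nor to one with countable products.
In particular, $\C{P}(R)$ has no cocompletion.
\end{thm}

The theorem does not require the functor to take compact values. If we do
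require this, then a second example lets us drop all other conditions. Let $Q$
be the union of the matrix rings $M_{2^m}(\Z/4)$ along the block diagonal
embeddings. Again $\C{P}(Q)$ is triangulated. A functor is \emph{trivial} if all
its values are zero objects.

\begin{thm}\label{orth}
Let $\C{T}$ be a triangulated category with all small coproducts. Then every
exact functor from $\C{P}(Q)$ to $\C{T}^c$ is trivial.
\end{thm}

The failure described in Theorem~\ref{main} is not tied to the ring $\Z/4$, and
a tensor product does not prevent it.

\begin{thm}\label{linear}
Each of the following classes contains an essentially small, idempotent complete
category with no fully faithful exact functor to a triangulated category with
countable coproducts:
\begin{itemize}
\item[(a)] the $k$-linear triangulated categories, for any given field $k$;
\item[(b)] the rigid $\F_2$-linear tensor triangulated categories.
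\end{itemize}
\end{thm}

No linear or monoidal structure is assumed on the target or on the functor.

Homotopy categories of model categories have coproducts, so none of our examples
is topological. Since~\cite{MSS}, triangulated categories without enhancements
have been constructed by Rizzardo and Van den Bergh in characteristic
zero~\cite{RVdB}, by D\'iaz Cabrera and Muro over algebraically closed
fields~\cite{DM}, with the octahedral axiom checked by He and Le~\cite{HeLe},
and by Zhang over any nonzero commutative ring~\cite{Zha}. Those arguments
derive a contradiction from an enhancement. Here the ambient category is only
assumed to be triangulated, so the obstruction has to come from the axioms.

We obtain it from the exotic objects of~\cite{MSS}, those $E$ for which
$E\st{2}\to E\st{2}\to E$ extends to an exact triangle. We show that a morphism
between exotic objects, known modulo~$2$, has a preferred lift, and that these
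lifts are compatible with squares which commute modulo~$2$. A single morphism
out of an infinite coproduct can encode the seven lines of the Fano plane. Its
preferred lift would realize that configuration over $\Z/4$, which is impossible.

\subsection*{Acknowledgements}

The triangulations over $\Z/4$ and over dual numbers, the notion of an exotic
object, and the strategy of transporting such objects along exact functors are
all taken from~\cite{MSS}. The construction closest to ours is
Zhang's~\cite{Zha}. He also forms a filtered colimit of products of triangulated
categories, and excludes a model by showing that a Toda class supplied by it
would be almost constant along the factors. The use of an exact functor which
does not lift to enhancements, as in our proof of Theorem~\ref{linear}(a), goes
back to~\cite{RVdB}.

Proposition~\ref{lift} is an elementary form of the naturality of the class in
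$\operatorname{Ext}^3$ which a triangulation attaches to a module, see
Heller~\cite{Hel} and Benson, Krause and Schwede~\cite{BKS}. Lemma~\ref{fano}
is a variant of a classical fact about the Fano plane. The choice of a branch in
the proof of Proposition~\ref{compact} combines a standard free set argument
with a simple case of the tree constructions associated with Shelah's black
box, see~\cite{GT}.

\subsection*{The triangulated categories}

Let $A$ be a ring with a central element $\pi$ of square zero, and give
$\C{P}(A)$ the identity translation functor. A triangle in which consecutive
maps compose to zero is then a $\Z/3$-graded chain complex, and it is
\emph{contractible} if its identity is null-homotopic. We call a triangle
\emph{standard} if it is isomorphic to the direct sum of a contractible triangle
and one of the form
$$ X\st{\pi}\To X\st{\pi}\To X\st{\pi}\To X. $$
A \emph{basic pair} $(\Lambda,\pi)$ is either $(\Z/4,2)$ or
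$(K[\eps]/\eps^2,\eps)$ for a field $K$ of characteristic~$2$. The result we
need from \cite[Theorem~1, its proof, and Remark~8]{MSS} says that for a basic
pair the standard triangles form a triangulation of $\C{P}(\Lambda)$.

\begin{prop}\label{union}
Suppose that $A$ is the union of subrings $A_0\subseteq A_1\subseteq\cdots$
containing $\pi$, and that each $(A_m,\pi)$ is a finite product of matrix rings
over basic pairs. Then the standard triangles form a triangulation of $\C{P}(A)$.
\end{prop}

\begin{proof}
The category $\C{P}(A_m)$ is equivalent, compatibly with $\pi$, to a finite
product of categories $\C{P}(\Lambda)$. So its standard triangles form a
triangulation. If we describe projective modules by idempotent matrices, then
$\C{P}(A)$ is the union of the subcategories $\C{P}(A_m)$. A triangle in
$\C{P}(A)$ is standard if and only if it is a standard triangle of $\C{P}(A_m)$
for all large $m$, because an isomorphism and a contracting homotopy involve
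only finitely many elements of $A$. The hypothesis of each axiom mentions
finitely many objects, morphisms and exact triangles. It therefore holds in some
$\C{P}(A_m)$, and the conclusion obtained there remains true in $\C{P}(A)$.
\end{proof}

This applies with $\pi=2$ to $Q$. It also applies to $R$, since the sequences
which are constant from the index $m$ onwards form a subring isomorphic to
$(\Z/4)^{m+1}$. For $n\geq 0$ we write $e_n\in R$ for the sequence with a $1$ in
place $n$ and zeros elsewhere.

\subsection*{The obstruction}

Let $\C{T}$ be a triangulated category. An object $E$ with a given endomorphism
$\pi$ is \emph{exotic} if there is an exact triangle
\begin{equation}\label{exotic}
E\st{\pi}\To E\st{\pi}\To E\st{h}\To\Sigma E.
\end{equation}
A morphism $t\colon X\to E$ with $\pi t=0$ then lies in $\pi\C{T}(X,E)$. We
write $t\equiv t'$ if $t-t'\in\pi\C{T}(X,E)$.

We fix a class $\C{A}$ of objects of $\C{T}$, each equipped with an endomorphism
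$\pi$ of square zero, and a subclass $\C{E}\subseteq\C{A}$ of exotic objects. We
assume that every morphism from an object of $\C{A}$ to an object of $\C{E}$
commutes with $\pi$. For Theorems~\ref{main} and~\ref{orth} we take $\pi=2$,
with $\C{A}$ the class of objects annihilated by $4$ and $\C{E}$ the class of all
exotic objects; the assumption is then automatic. The extra generality is only
needed for Theorem~\ref{linear}(b).

\begin{prop}\label{lift}
To each morphism $d\colon P\to B$ with $P\in\C{A}$ and $B\in\C{E}$ one can
assign a morphism $d^\sharp\equiv d$ so that the following holds. Let
$$\xymatrix{P\ar[r]^d\ar[d]_{a_1}&B\ar[d]^a\\ P'\ar[r]_{d'}&B'}$$
be a diagram whose rows are of this kind, with $a_1\pi=\pi a_1$ and
$ad\equiv d'a_1$. Then there is a morphism $a^\sharp\equiv a$ such that
$$ \rho\, a^\sharp d^\sharp=\rho\, d'^{\,\sharp} a_1 $$
for every $W\in\C{E}$ and every $\rho\colon B'\to W$ with $\rho d'\equiv 0$.
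\end{prop}

\begin{proof}
We choose an exact triangle
$$ \Sigma^{-1}B\st{u}\To F\xrightarrow{\binom{p}{r}}B\oplus P
   \xrightarrow{(\pi,\,d)}B $$
and compare it with the rotation
$\Sigma^{-1}B\st{g}\to B\st{\pi}\to B\st{\pi}\to B$ of~\eqref{exotic}. The
inclusion $B\to B\oplus P$ and the identity of the last term extend to a morphism
of triangles. This gives $c\colon B\to F$ with $pc=\pi$, $rc=0$ and $cg=u$.
Since $\pi g=0$, the morphism $g$ factors through $\pi$. Hence for every
$t\colon X\to F$,
\begin{equation}\label{kernel}
pt=0\ \text{ and }\ rt=0\quad\Longrightarrow\quad t\in c\,\pi\,\C{T}(X,B).
\end{equation}
As $\pi d-d\pi=0$, there is $y\colon P\to F$ with $py=d$ and $ry=-\pi$. Both $p$
and $r$ annihilate $y\pi-cd$, so $y\pi-cd=c\pi w$ for some $w\colon P\to B$. We
define $d^\sharp=d+\pi w$, so that
\begin{equation}\label{sharp}
y\pi=c\,d^\sharp.
\end{equation}

Now consider a diagram as in the statement, and mark the choices made for $d'$
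with a prime. Write $ad=d'a_1+\pi s$. Then
$$ (\pi,d')\begin{pmatrix}a&s\\0&a_1\end{pmatrix}=a\,(\pi,d), $$
so there is $z\colon F\to F'$ with $p'z=ap+sr$ and $r'z=a_1r$. Both $p'$ and $r'$
annihilate $zc-c'a$. By~\eqref{kernel} we have $zc=c'a^\sharp$ for some
$a^\sharp\equiv a$. Moreover
\begin{align*}
p'(zy-y'a_1)&=ad-s\pi-d'a_1=\pi s-s\pi=0,\\
r'(zy-y'a_1)&=-a_1\pi+\pi a_1=0.
\end{align*}
So $zy-y'a_1=c'\pi t$ for some $t\colon P\to B'$. Since $\pi t\pi=\pi^2t=0$, we
get $zy\pi=y'a_1\pi=y'\pi a_1$. Together with~\eqref{sharp} this gives
$$ c'a^\sharp d^\sharp=zc\,d^\sharp=zy\pi=y'\pi a_1=c'd'^{\,\sharp}a_1. $$
We have $a^\sharp d^\sharp-d'^{\,\sharp}a_1=\pi e$ for some $e\colon P\to B'$,
because $ad\equiv d'a_1$, and we have just shown that $c'\pi e=0$.

Finally, suppose that $\rho\colon B'\to W$ satisfies $\rho d'=\pi m$. Then
$$ \pi(\rho p'+mr')=\rho(\pi p'+d'r')=0. $$
Since $W$ is exotic, $\rho p'+mr'=\pi\sigma$ for some $\sigma\colon F'\to W$.
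Composing with $c'$ we find $\rho\pi=\pi\sigma c'=\sigma c'\pi$. Therefore
$\rho\pi e=\sigma c'\pi e=0$, as claimed.
\end{proof}

By a \emph{point} we mean one of the seven nonzero columns $v$ of length three
with entries in $\{0,1\}$, and by a \emph{line} one of the seven such rows
$\lambda$. They are \emph{incident} if the integer $\lambda v$ is even.

\begin{lem}\label{fano}
Let $S$ be a nonzero ring in which the annihilator of $2$ is $2S$. Then one
cannot choose rows $\alpha_\lambda\in S^3$ and columns $\beta_v\in S^3$ such that
$$ (\lambda+2\alpha_\lambda)(v+2\beta_v)=0 $$
whenever the line $\lambda$ and the point $v$ are incident.
\end{lem}

\begin{proof}
The hypothesis implies that $4=0$ in $S$ and that $S/2S\neq 0$. If we write
$\lambda v=2s_{\lambda v}$ with $s_{\lambda v}\in\{0,1\}$, then the equations say
that $s_{\lambda v}+\alpha_\lambda v+\lambda\beta_v=0$ in $S/2S$. An $\F_2$-linear
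map $S/2S\to\F_2$ which sends $1$ to $1$ takes solutions to solutions. So we may
assume that $S=\Z/4$.

Put $\tilde v=v+2\beta_v$. The lifts $\tilde v$ of the three points on a line
$\lambda$ lie in the kernel of $\lambda+2\alpha_\lambda$. This is a free summand
of rank two, so any two of these lifts span it. The lifts of $(1,0,0)$,
$(0,1,0)$, $(0,0,1)$ form a basis $b_1,b_2,b_3$. After rescaling the $b_i$ by
units, the lift of $(1,1,1)$ is $b_1+b_2+b_3$. The lift of $(1,1,0)$ lies in the
span of $b_1,b_2$ and in the span of $b_3,b_1+b_2+b_3$, so it is a unit multiple
of $b_1+b_2$. Likewise the lifts of $(1,0,1)$ and $(0,1,1)$ are unit multiples
of $b_1+b_3$ and $b_2+b_3$. These three points lie on a line, so the determinant
of their lifts is zero. But this determinant is a unit multiple of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\C{P}(R)$ is a full triangulated subcategory of a triangulated
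category $\C{T}$ with countable coproducts. All objects of $\C{P}(R)$ are exotic
for $\pi=2$. We choose a sequence of lines $\lambda_0,\lambda_1,\dots$ in which
every line occurs infinitely often. Let $d_n$ be a $3\times 2$ matrix over
$\Z/4$ whose columns are a basis of the kernel of $\lambda_n$. These matrices
define a morphism
$$ d'\colon P'=\bigoplus_{n\geq 0}(e_nR)^2\To R^3 $$
in $\C{T}$. By fullness, the restriction of $d'^{\,\sharp}$ to the $n$-th summand
is a matrix congruent to $d_n$ modulo~$2$. Its image is thus the kernel of a row
$\lambda_n+2\alpha_n$. Let $\rho_n\colon R^3\to e_nR$ be multiplication by $e_n$
followed by this row. Then $\rho_nd'^{\,\sharp}$ vanishes on every summand
of $P'$. So $\rho_nd'^{\,\sharp}=0$, and in particular $\rho_nd'\equiv 0$.

Now fix a point $v$ and let $I_v$ be the set of those $n$ for which $\lambda_n$
is incident with~$v$. Let
$$ d\colon P=\bigoplus_{n\in I_v}e_nR\To R $$
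be the inclusion on each summand, and let $a\colon R\to R^3$ be given by $v$. For
$n\in I_v$ there is a column $u_n$ with $d_nu_n\equiv v$ modulo~$2$. These
columns define $a_1\colon P\to P'$ with $ad\equiv d'a_1$.
Proposition~\ref{lift} provides $b\colon R\to R^3$ such that
$$ \rho_n(a+2b)\,d^\sharp=\rho_nd'^{\,\sharp}a_1=0 $$
for all $n$. By fullness, $d^\sharp$ restricts to an odd multiple of the
inclusion on each summand, and $b$ is an eventually constant sequence of
columns. If $\beta_v$ is its eventual value, then
$$ (\lambda_n+2\alpha_n)(v+2\beta_v)=0 $$
for all but finitely many $n\in I_v$.

There are only seven points, so there are only finitely many exceptional
indices altogether. For each line $\lambda$ we pick a non-exceptional $n$ with
$\lambda_n=\lambda$ and set $\alpha_\lambda=\alpha_n$. This contradicts
Lemma~\ref{fano}.

The duality $\operatorname{Hom}_R(-,R)$ preserves standard triangles, so it is an
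exact equivalence from $\C{P}(R)^{op}$ to $\C{P}(R)$. The claim about products
follows by passing to opposite categories.
\end{proof}

The essential use of fullness above was to make $\beta_v$ independent of $n$.
For Theorem~\ref{orth} we have no such control, so we have to see all seven
lines at a single index $n$. Larger coproducts allow us to do this.

\begin{prop}\label{compact}
Let $\C{T}$ be a triangulated category with all small coproducts, and let $E$ be
a compact object which is exotic for $\pi=2$. Then the ring $\C{T}(E,E)$ contains
no infinite family of nonzero orthogonal idempotents.
\end{prop}

\begin{proof}
Idempotents split in $\C{T}$, and coproducts and direct summands of exact
triangles are exact \cite[1.6.8 and 1.2.1--1.2.3]{Nee}. In particular,
coproducts of exotic objects are exotic. The same holds for direct summands.
Indeed, for an idempotent $e$ we can extend $(e,e)$ to an endomorphism
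$(e,e,\gamma)$ of~\eqref{exotic}. Then $2\gamma=2e$, so $\gamma\equiv e$, and
since $2h=0$ we get $he=h\gamma=(\Sigma e)h$. Thus $(e,e,e)$ is an idempotent
endomorphism of~\eqref{exotic}, and its image is an exact triangle.

Suppose now that there are nonzero orthogonal idempotents, indexed by $n\geq 0$.
We split them by morphisms $i_n\colon E_n\to E$ and $q_n\colon E\to E_n$, so that
$q_ni_n=1$ and $q_ni_m=0$ for $m\neq n$. Each $E_n$ is nonzero, compact and
exotic. We use the same letters for the induced morphisms between $E_n^3$
and $E^3$.

Fix an uncountable set $\Omega$. A \emph{branch} is a sequence
$j=(j_0,j_1,\dots)$ of maps from the set of lines to $\Omega$. For $n\geq0$ and a
line $\lambda$ we put
$$ j[n,\lambda]=(j_0,\dots,j_{n-1},\lambda,j_n(\lambda)). $$
We call such a tuple $\nu$ a \emph{node} of level $|\nu|=n$ and colour $\lambda$,
and we say that $j$ \emph{passes through} it. Each branch passes through exactly
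seven nodes of each level. We define
$$ d'\colon P'=\bigoplus_{(j,n)}E_n^3\To
   B'=\bigoplus_jE^3\ \oplus\ \bigoplus_\nu E_{|\nu|} $$
by mapping the summand $(j,n)$ to the summand $j$ by $i_n$, and to each of the
seven summands $j[n,\lambda]$ by $-\lambda$. For a node $\nu$ of level $n$ and
colour $\lambda$, let $\rho_\nu\colon B'\to E_n$ be the identity on the summand
$\nu$, the morphism $\lambda q_n$ on every branch passing through $\nu$, and zero
on all other summands. Then $\rho_\nu d'=0$.

For a point $v$, let $N_v$ be the set of nodes whose colour is not incident
with $v$. We define
$$ d_v\colon P=\bigoplus_{(j,n)}E_n\To
   B_v=\bigoplus_jE\ \oplus\ \bigoplus_{\nu\in N_v}E_{|\nu|} $$
by mapping the summand $(j,n)$ to the summand $j$ by $i_n$, and to each summand
$j[n,\mu]\in N_v$ by $-1$. Let $a_v\colon B_v\to B'$ be given by $v$ on each
branch and by the identity on each node. We write $v\colon P\to P'$ for the
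morphism given by $v$ on every summand. Then $a_vd_v\equiv d'v$.

Write $d'^{\,\sharp}=d'+2w'$ and $d_v^\sharp=d_v+2w_v$. By
Proposition~\ref{lift} there are morphisms $b_v\colon B_v\to B'$ such that
$$ \rho_\nu(a_v+2b_v)(d_v+2w_v)=2\rho_\nu w'v $$
for all nodes $\nu$. If the colour of $\nu$ is incident with $v$, then
$\rho_\nu a_v\equiv0$, and the equation becomes
\begin{equation}\label{three}
\rho_\nu a_vd_v+2\rho_\nu b_vd_v+2\rho_\nu w'v=0.
\end{equation}

We claim that there is a branch $j$ such that
\begin{equation}\label{free}
\rho_{j[n,\lambda]}\,b_v\ \text{ vanishes on the summand }\ j[n,\mu]
\end{equation}
for all $n$, all points $v$ and all lines $\lambda\neq\mu$ with $\mu$ not incident
with $v$. Suppose that $j_0,\dots,j_{n-1}$ have been chosen. For
$\omega\in\Omega$, consider the finitely many restrictions of the morphisms $b_v$
to summands of the form $(j_0,\dots,j_{n-1},\mu,\omega)$. By compactness they
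factor through finitely many summands of $B'$. On each summand of $B'$, at most
seven of the morphisms $\rho_\nu$ with $|\nu|=n$ are nonzero. So there is a finite
set $f(\omega)\subset\Omega$ such that $\rho_\nu$ annihilates all these
restrictions whenever $\nu$ has level $n$ and its last entry is not in
$f(\omega)$.

It suffices to choose $j_n$ with $j_n(\lambda)\notin f(j_n(\mu))$ for the $42$
ordered pairs $\lambda\neq\mu$. Since $\Omega$ is uncountable, there is an integer
$M$ such that $|f(\omega)|\leq M$ for infinitely many $\omega$. Let $\Omega_0$ be
a finite set of more than $42M$ such elements. Among the maps from the set of
lines to $\Omega_0$, the proportion which violates a given one of the $42$
conditions is at most $M/|\Omega_0|$. So some map violates none of them, and the
claim follows.

We fix such a branch $j$. Since $E$ is compact, the restrictions of the seven
morphisms $b_v$ to the summand $j$ factor through a finite set of summands
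of $B'$. We choose $n$ larger than the level of every node in this set, and so
large that no branch in this set other than $j$ begins with $j_0,\dots,j_{n-1}$.
Let $S=\C{T}(E_n,E_n)$. Let $b_v^{jj}\colon E\to E^3$ be the component of $b_v$
from the summand $j$ to the summand $j$, and put $\beta_v=q_nb_v^{jj}i_n$. Let
$\alpha_\lambda\colon E_n^3\to E_n$ be the restriction of $\rho_{j[n,\lambda]}w'$ to
the summand $(j,n)$. These are columns and rows with entries in $S$.

For incident $\lambda$ and $v$ we take $\nu=j[n,\lambda]$ in~\eqref{three} and
restrict to the summand $(j,n)$ of $P$. The first term gives $\lambda v$ and the
third gives $2\alpha_\lambda v$. In the second term the nodes $j[n,\mu]$
contribute nothing, by~\eqref{free}, and the branch $j$ contributes
$2\lambda\beta_v$, by the choice of $n$. Hence
$(\lambda+2\alpha_\lambda)(v+2\beta_v)=0$. Since $E_n$ is nonzero and exotic, the
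ring $S$ satisfies the hypothesis of Lemma~\ref{fano}, and we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orth}]
Let $X_m$ be the projective $Q$-module generated by the first diagonal matrix
unit of $M_{2^m}(\Z/4)$. Then $X_0=Q$ and $X_m\cong X_{m+1}\oplus X_{m+1}$.
Splitting off one half at each step, we obtain orthogonal idempotent
endomorphisms of $Q$ with images $X_1,X_2,\dots$. Let
$G\colon\C{P}(Q)\to\C{T}^c$ be exact. Then $G(Q)$ is compact and exotic, so
$G(X_m)=0$ for some $m$ by Proposition~\ref{compact}. Every object of $\C{P}(Q)$
is a summand of a finite sum of copies of $X_m$, so $G$ is trivial.
\end{proof}

\subsection*{The linear examples}

The Fano plane does lift to the dual numbers over $\F_2$, so over a field we
need a different source of contradiction. We keep the eventually constant
sequences, but we twist the way in which the limit determines the late terms.

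\begin{proof}[Proof of Theorem~\ref{linear}(a)]
Let $K=k(x)$ and let $\C{D}$ be the bounded derived category of finite
dimensional representations of the quiver $\bullet\to\bullet$ over $K$. We
recall its structure, see \cite[I.5]{Hap}. Every object is a finite sum of
indecomposables $L_i$, $i\in\Z$, with $\Sigma L_i=L_{i+3}$. The space
$\C{D}(L_i,L_j)$ is one-dimensional for $j=i$ and $j=i+1$, and zero otherwise.
There are generators $\xi_i\colon L_i\to L_{i+1}$ with $\Sigma\xi_i=\xi_{i+3}$
such that
\begin{equation}\label{delta}
L_0\st{\xi_0}\To L_1\st{\xi_1}\To L_2\st{\xi_2}\To\Sigma L_0
\end{equation}
is exact. We replace $\C{D}$ by the equivalent category of formal sums of the
$L_i$ and matrices. By row and column operations, every morphism is isomorphic
to a direct sum of identities, zero morphisms and morphisms $\xi_i$. So every
exact triangle is isomorphic to a direct sum of rotations of~\eqref{delta} and
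of triangles $X\st{1}\to X\to0\to\Sigma X$.

We define a $k$-linear functor $\Phi\colon\C{D}\to\C{D}$ by
$\Phi(L_i)=L_i\oplus L_{i+1}$ and
$$ \Phi(\xi_i)=\begin{pmatrix}\xi_i&0\\0&-\xi_{i+1}\end{pmatrix},\qquad
   \Phi(\theta\cdot 1_{L_i})=
   \begin{pmatrix}\theta&0\\ \delta_i\,\frac{d\theta}{dx}\,\xi_i&\theta\end{pmatrix}
   \quad\text{for }\theta\in K, $$
where $\delta_i=1$ if $i\equiv 2\pmod 3$ and $\delta_i=0$ otherwise. This respects
composition, by the Leibniz rule and the relations $\xi_{i+1}\xi_i=0$. The
functor $\Phi$ commutes with $\Sigma$ and takes~\eqref{delta} to the sum
of~\eqref{delta} and its rotation $(-\xi_1,-\xi_2,-\xi_3)$. Hence $\Phi$ is exact.

Let $\C{C}$ be the category whose objects are families $(X;X_0,X_1,\dots)$ of
objects of $\C{D}$ with $X_n=\Phi X$ for almost all $n$, and whose morphisms are
families $(f;f_0,f_1,\dots)$ with $f_n=\Phi f$ for almost all $n$. We declare a
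triangle to be exact if all its components are. The families which satisfy these
conditions for all $n\geq m$ form a subcategory isomorphic to $\C{D}^{m+1}$, and
$\C{C}$ is the union of these subcategories along exact inclusions. As in
Proposition~\ref{union}, $\C{C}$ is triangulated. It is also $k$-linear and
idempotent complete.

The exact functor $X\mapsto(X;\Phi X,\Phi X,\dots)$ takes~\eqref{delta} to an
exact triangle
$$ A\st{f}\To B\st{g}\To C\st{h}\To\Sigma A $$
in $\C{C}$, and it takes multiplication by $x$ to an endomorphism
$(x_A,x_B,x_C)$ of this triangle. Let $L_i^n$ be the object which is $L_i$ in
place $n$ and zero elsewhere. On these objects we write $x$ for scalar
multiplication. The first summands in place $n$ give a morphism of triangles with
components
$$ \iota_A\colon L_0^n\to A,\qquad\iota_B\colon L_1^n\to B,\qquad
   \iota_C\colon L_2^n\to C. $$
The second summand of $B$ in place $n$ has an inclusion
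$\kappa\colon L_2^n\to B$ and a projection $\rho\colon B\to L_2^n$. The morphisms
$x_A$ and $x_B$ are scalar in every place, whereas
\begin{equation}\label{twist}
x_C\,\iota_C=\iota_C\,x-g\kappa.
\end{equation}

Suppose that $\C{C}$ is a full triangulated subcategory of a triangulated
category with countable coproducts. Let $P=\bigoplus_nL_1^n$, let $x_P$ be $x$ on
each summand, and let $d\colon P\to B$ be $\iota_B$ on each summand. Then
$dx_P=x_Bd$, and $\rho d=0$ for every $n$. We write $\inc_A$ and $\inc_n$ for the
inclusions of $A$ and $L_1^n$ into $A\oplus P$, and we choose an exact triangle
$$ A\oplus P\xrightarrow{(f,\,d)}B\st{u}\To Z\st{v}\To\Sigma(A\oplus P). $$
There are morphisms $z\colon Z\to Z$ and $c\colon C\to Z$ with
$$ zu=ux_B,\qquad vz=\Sigma(x_A\oplus x_P)\,v,\qquad
   cg=u,\qquad vc=(\Sigma\inc_A)h. $$
Then $v(zc-cx_C)=0$, so $zc-cx_C=ut$ for some $t\colon C\to B$. By fullness $t$ is
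a morphism of $\C{C}$, and since $\C{D}(L_2,L_1)=0$ it vanishes in almost all
places. We fix a place $n$ where it vanishes. Then~\eqref{twist} gives
\begin{equation}\label{first}
zc\,\iota_C=c\,\iota_C\,x-u\kappa.
\end{equation}

We compute the left hand side in a second way. The morphism
$$ m=\inc_A\iota_A-\inc_n\xi_0\colon L_0^n\To A\oplus P $$
satisfies $(f,d)m=0$ and $(x_A\oplus x_P)m=mx$. So there is $y\colon L_3^n\to Z$
with $vy=\Sigma m$, and $v(zy-yx)=0$. Thus $zy-yx$ factors through $u$. There are
no nonzero morphisms from $L_3^n$ to $B$, hence $zy=yx$. Furthermore
$v(c\,\iota_C-y\xi_2)=(\Sigma\inc_n)\xi_3\xi_2=0$, so $c\,\iota_C=y\xi_2+ut'$ for
some $t'\colon L_2^n\to B$. Since $x_Bt'=t'x$, we obtain
$$ zc\,\iota_C=yx\xi_2+ux_Bt'=c\,\iota_C\,x. $$
Comparing with~\eqref{first} we see that $u\kappa=0$, so $\kappa$ factors through
$(f,d)$. There are no nonzero morphisms from $L_2^n$ to $A$, so $\kappa$ factors
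through $d$. This is impossible, because $\rho\kappa=1$ and $\rho d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(b)]
Let $\Lambda=\F_2(x)[\eps]/\eps^2$ and $\Lambda'=\F_2(t)[\eps]/\eps^2$. For
$n\geq 0$ let $\varphi_n\colon\Lambda\to\Lambda'$ be the ring homomorphism with
$$ \varphi_n(\eps)=\eps,\qquad\varphi_n(x)=t^2+n\eps. $$
It exists because nonzero polynomials in $x$ are sent to units. Let $A$ be the
ring of families $(r;r_0,r_1,\dots)$ with $r\in\Lambda$, $r_n\in\Lambda'$ and
$r_n=\varphi_n(r)$ for almost all $n$. It is the union of subrings isomorphic to
$\Lambda\times\Lambda'^{\,m}$, so Proposition~\ref{union} applies with $\pi=\eps$.
Since $A$ is commutative, $\C{P}(A)$ is a rigid symmetric monoidal category.
Tensoring with an object and passing to duals preserve standard triangles. The
usual sign conditions relating tensor product and translation hold because
$\Sigma$ is the identity and $-1=1$. So $\C{P}(A)$ is a rigid tensor triangulated
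category.

Suppose that $\C{P}(A)$ is a full triangulated subcategory of a triangulated
category with countable coproducts. We let $\C{E}$ consist of the objects of
$\C{P}(A)$ and $\C{A}$ of their countable coproducts, with $\pi$ acting as $\eps$
on each summand. By fullness, a morphism from such a coproduct to an object of
$\C{E}$ commutes with $\pi$, since its restriction to each summand does. So
Proposition~\ref{lift} is available.

Let $e_n\in A$ be the idempotent supported in place $n$, and write $x$ also for
the element $(x;\varphi_0(x),\varphi_1(x),\dots)$ of $A$. We take
$P=P'=\bigoplus_ne_nA$ and $B=B'=A^2$, and
$$ d=d'=\begin{pmatrix}t\\1\end{pmatrix},\qquad a_1=t,\qquad
   a=\begin{pmatrix}0&x\\1&0\end{pmatrix}, $$
where the first two formulas apply to each summand of $P$. Then $ad\equiv da_1$.
The restriction of $d^\sharp$ to $e_nA$ is a vector $u_n\in\Lambda'^{\,2}$
congruent to $(t,1)$ modulo $\eps$. It spans the kernel of a surjective linear
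form, which defines $\rho_n\colon A^2\to e_nA$ with $\rho_nd^\sharp=0$.
Proposition~\ref{lift} gives a matrix $a^\sharp\equiv a$ over $A$ with
$\rho_na^\sharp d^\sharp=0$ for all $n$. So $u_n$ is an eigenvector of the $n$-th
component of $a^\sharp$. Its eigenvalue $\theta_n$ is congruent to $t$
modulo $\eps$, and therefore $\theta_n^2=t^2$.

The $\Lambda$-component of $a^\sharp$ has trace $\eps\alpha(x)$ and determinant
$x+\eps\beta(x)$ for some rational functions $\alpha$ and $\beta$. For large $n$
the $n$-th component is its image under $\varphi_n$. Since $u_n$ is part of a
basis, $\theta_n$ is a root of the characteristic polynomial, that is,
$$ 0=\theta_n^2+\eps\alpha(t^2)\theta_n+t^2+n\eps+\eps\beta(t^2)
    =\eps\bigl(\alpha(t^2)t+\beta(t^2)+n\bigr). $$
This cannot hold for two consecutive values of $n$.
\end{proof}

\begin{rem}
One cannot omit fullness from Theorem~\ref{main} or compactness from
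Theorem~\ref{orth}. Both $R$ and $Q$ are free over $\Z/4$, so restriction of
scalars gives faithful exact functors from $\C{P}(R)$ and $\C{P}(Q)$ to the
triangulated category of all free $\Z/4$-modules, which has coproducts.
\end{rem}

\begin{rem}
It does not help to have some infinite coproducts to begin with. Let $\kappa$ be
an uncountable regular cardinal. Consider the $\kappa$-indexed families of free
$\Z/4$-modules of rank less than $\kappa$, where objects and morphisms are
required to be constant from some index onwards. With the componentwise exact
triangles this is a triangulated category, and it has coproducts of fewer than
$\kappa$ objects. The proof of Theorem~\ref{main} applies with $n$ ranging
over $\kappa$ and every line occurring cofinally often. It shows that this
category is not a full triangulated subcategory of one with coproducts of
$\kappa$ objects. In particular, it is not the category of $\kappa$-compact
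objects of a well generated triangulated category.
\end{rem}

\begin{rem}
The proofs of Theorems~\ref{main} and~\ref{linear} never use the octahedral axiom
in the ambient category. So these examples do not embed into pretriangulated
categories with countable coproducts either; that axiom is now known to be
independent of the others~\cite{CILLSZ}. On the other hand, all our arguments
use an object with infinitely many orthogonal idempotents. We do not know whether
every idempotent complete, essentially small triangulated category with finite
dimensional morphism spaces over a field has a cocompletion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the
telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem{BS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of
triangulated categories}, J.~Algebra \textbf{236} (2001), 819--834.

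\bibitem{BIK} D.~Benson, S.~B. Iyengar and H.~Krause, \emph{A local-global
principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc.
\textbf{158} (2015), 451--476.

\bibitem{BKS} D.~Benson, H.~Krause and S.~Schwede, \emph{Realizability of modules
over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem{CILLSZ} X.-W. Chen, S.~O. Ivanov, J.~Liu, X.-S. Lu, V.~Sosnilo and
C.~Zhang, \emph{Pretriangulated categories failing (TR4)}, arXiv:2608.09777.

\bibitem{CS} J.~D. Christensen and N.~P. Strickland, \emph{Phantom maps and
homology theories}, Topology \textbf{37} (1998), 339--364.

\bibitem{DM} J.~D\'iaz Cabrera and F.~Muro, \emph{An exotic finite pretriangulated
category over any algebraically closed field}, arXiv:2608.15203.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism
algebras of modules}, de Gruyter, Berlin, 2006.

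\bibitem{Hap} D.~Happel, \emph{Triangulated categories in the representation theory
of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119,
Cambridge University Press, 1988.

\bibitem{HeLe} P.~He and B.~Le, \emph{From pre-triangulation to triangulation:
obstructions and exact lifting}, arXiv:2609.08684.

\bibitem{Hel} A.~Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc.
\textbf{74} (1968), 28--63.

\bibitem{HL} M.~Hovey and K.~Lockridge, \emph{Triangulations of projective
modules}, preprint, 2007.

\bibitem{Kra} H.~Krause, \emph{Completing perfect complexes}, with appendices by
T.~Barthel and B.~Keller, Math. Z. \textbf{296} (2020), 1387--1427.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mar} H.~R. Margolis, \emph{Spectra and the Steenrod algebra},
North-Holland, Amsterdam, 1983.

\bibitem{MSS} F.~Muro, S.~Schwede and N.~Strickland, \emph{Triangulated categories
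without models}, Invent. Math. \textbf{170} (2007), 231--241.

\bibitem{Nee} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148,
Princeton University Press, 2001.

\bibitem{Nee2} A.~Neeman, \emph{Metrics on triangulated categories},
arXiv:1901.01453.

\bibitem{RVdB} A.~Rizzardo and M.~Van den Bergh, \emph{A $k$-linear triangulated
category without an enhancement}, Ann. of Math. (2) \textbf{191} (2020), 393--437.

\bibitem{SS} S.~Schwede and B.~Shipley, \emph{A uniqueness theorem for stable
homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

\bibitem{Str} N.~P. Strickland, \emph{Axiomatic stable homotopy --- a survey},
arXiv:math/0307143.

\bibitem{Zha} C.~Zhang, \emph{A nontopological triangulated category which is
$\theta$-dg enhanced}, arXiv:2610.25198.

\end{thebibliography}

\end{document}
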